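\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CCZ}{\operatorname{CCZ}}
\newcommand{\cD}{\mathcal{D}_\lambda}
\newcommand{\cE}{\mathcal{E}_\lambda}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{One-Point Modifications of Even PN Functions:\\
 Short Proofs for Boomerang Uniformity and CCZ-Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}

\begin{abstract}
Let $q>3$ be an odd prime power, let $g$ be an even perfect nonlinear
function on $\F_q$ with $g(0)=0$, let $M$ be linearized, and suppose that
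$-\lambda$ is not a value of $g$. Koo and Kwon proved that
$G_{\lambda,M}(x)=g(x)+M(x)+\lambda(x^{q-1}-1)$ is almost perfect nonlinear,
and they determined when its boomerang uniformity is one and when it is two.
We give a shorter, self-contained proof of the whole theorem. After a
normalization, every assertion about the two uniformities is read off from
the solutions of one equation, $f(a+s)=f(a)+f(s)$. The computation of the
differential table and the quadratic-character counts are no longer needed.
The same equation singles out the modified point of the graph, which gives a
short proof of the Koo--Kwon criterion for CCZ-equivalence. We also note that
$G_{\lambda,M}$ is CCZ-inequivalent to every power function.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q=p^n$ with $p$ an odd prime. The differential uniformity
$\delta_F$~\cite{Nyberg} and the boomerang uniformity
$\beta_F$~\cite{Cid,LQSL} of a function $F:\F_q\to\F_q$ measure its resistance
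to two standard attacks on block ciphers. The function is perfect nonlinear
(PN) if $\delta_F=1$ and almost perfect nonlinear (APN) if $\delta_F=2$.
Section~\ref{sec:prelim} recalls the definitions.

Pal and St\u{a}nic\u{a}~\cite{PS} found APN inverse functions with
$\beta_F=2$. Koo, Kwon, Ko and Kim~\cite{KKKK} showed that $\beta_F\ge1$ for
APN functions in odd characteristic. They reached this bound over $\F_{3^n}$,
for odd $n>1$, by changing two values of a Dembowski--Ostrom PN function.
Koo and Kwon~\cite{KK} then reached it for every odd $q>3$ with the functions
\begin{equation}\label{eq:G}
 G_{\lambda,M}(x)=g(x)+M(x)+\lambda(x^{q-1}-1),
\end{equation}
where $g$ is an even PN function with $g(0)=0$, $M$ is linearized, and
$-\lambda\notin g(\F_q)$. As they point out, the APN property for $g(x)=x^2$
and $M=0$ goes back to Zha and Hu~\cite{ZH}. The later paper~\cite{KKKK2}
applies the preliminary lemmas of~\cite{KK} to a different construction.

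The main theorem of Koo and Kwon \cite[Theorem~3.1]{KK} determines both
uniformities of \eqref{eq:G}. Their proof, the only one we know of, first
computes every row of the difference distribution table, treating exceptional
and ordinary directions separately. It then locates the two-element fibers of
the derivatives, derives the boomerang table, and introduces an involution on
the directions. The exceptional case in characteristic three rests on a
separate lemma \cite[Lemma~2.2]{KK}, which consists of an orbit count
modulo~$4$, a second one modulo~$8$, and the quadratic characters of $-1$
and~$2$.

\paragraph{Main contributions.}
Theorem~\ref{thm:main} is the theorem of Koo and Kwon, at full strength.
To prove it we remove $M$ from \eqref{eq:G} and move the modified point to the
origin. This leaves an even function $f$ whose only zero is $0$. We then work
with the symmetric relation
\[
 T=\{(a,s)\in\F_q^*\times\F_q^*: f(a+s)=f(a)+f(s)\}.
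\]
Up to symmetry, every collision of a derivative of $f$ is an element of $T$.
A derivative therefore has at most four ordered collisions, and the APN
property is the inequality $4<6$. The boomerang uniformity is read from the
list $\pm f(s)\pm M(s)$. The condition that $n$ be odd in the exceptional case
comes from $4\mid\#T$. No entry of the difference distribution table is
computed along the way, and \cite[Lemma~2.2]{KK} is not needed in any form.

Theorem~\ref{thm:ccz} is the criterion for CCZ-equivalence of
\cite[Theorem~5.5]{KK}. The original proof uses a coset count that
characterizes the vertical subspace, a reduction to EA-equivalence, and the
uniqueness of a PN completion \cite[Lemmas~5.1--5.3]{KK}. We replace these by
two observations. The origin is the only point common to all parallelograms in
the graph of $f$, and the sum of the points of that graph reveals the value
that was removed.

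The same sum gives Corollary~\ref{cor:power}: the functions \eqref{eq:G} are
CCZ-inequivalent to all power functions and, for $q>7$, to all
Ness--Helleseth-type binomials. In \cite[Proposition~3.5 and Theorem~3.7]{KK}
this is obtained from differential spectra, and for $q\equiv\pm1\pmod8$ only
for a list of known families.

Several ingredients are borrowed. The reflection $x\mapsto-x-a$ is used in
\cite[Lemma~3.1]{KKKK} and in~\cite{KK}. The collisions and output differences
that we find are those found in~\cite{KK}, and $T$ is the graph of the
involution of that paper on the ordinary directions. The gain comes from
starting with $T$ and using the symmetries before any computation is made.
Our count modulo~$4$ is of the same kind as that in
\cite[Lemma~2.2(i)]{KK}, applied to a different set. The sum over the graph
appears in \cite[Corollary~5.9(i)]{KK}. Parallelograms are an
odd-characteristic counterpart of the vanishing flats of Li et
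al.~\cite{Flats}, who observed that CCZ-equivalence preserves them.

Section~\ref{sec:prelim} contains definitions and one known lemma.
Section~\ref{sec:main} proves the main theorem, Section~\ref{sec:ccz} deals
with CCZ-equivalence, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q=p^n>3$ is odd, and ``linear'' means $\F_p$-linear. The linear
maps $\F_q\to\F_q$ are those given by linearized polynomials. We write $\chi$
for the quadratic character, with $\chi(0)=0$.

For $F:\F_q\to\F_q$ put $D_aF(x)=F(x+a)-F(x)$. For $a\ne0$, the difference
distribution table (DDT) has entries
$\delta_F(a,b)=\#\{x:D_aF(x)=b\}$, and $\delta_F$ is the largest of them.
Thus $F$ is PN exactly when $D_aF$ is a permutation for all $a\ne0$.
For $a,b\ne0$, the boomerang connectivity table (BCT) has entries
\[
 \beta_F(a,b)=\#\{(x,y): F(y)-F(x)=F(y+a)-F(x+a)=b\},
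\]
and $\beta_F$ is the largest of them. Define the set of \emph{collisions} of
$D_aF$ by
\[
 C_a(F)=\{(x,y)\in\F_q^2: x\ne y,\ D_aF(x)=D_aF(y)\}.
\]
It does not change when an affine function is added to $F$, and
\begin{equation}\label{eq:bct}
 \beta_F(a,b)=\#\{(x,y)\in C_a(F): F(y)-F(x)=b\}.
\end{equation}
A row has type $0^{m_0}1^{m_1}\cdots$ if it has $m_i$ entries equal to $i$.

The next fact is known \cite[Proposition~6.3]{KoPo}. The argument is that of
\cite[Lemma~2.1]{KK}.

\begin{lemma}\label{lem:two}
If $g$ is even and PN, then $g(x)=g(y)$ only when $y=\pm x$. In particular,
$g$ takes $(q+1)/2$ values.
\end{lemma}

\begin{proof}
If $g(x)=g(y)$ and $x\ne y$, the permutation $D_{x-y}g$ vanishes at both $y$
and $(y-x)/2$. These points coincide, so $y=-x$.
\end{proof}

\subsection*{Graphs and CCZ-equivalence}

The graph of $F$ is $\cG_F=\{(x,F(x)):x\in\F_q\}$. We write
$F\sim_{\CCZ}F'$ if an affine permutation of $\F_q^2$ carries $\cG_F$ onto
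$\cG_{F'}$~\cite{CCZ}. This relation preserves $\delta_F$, and it holds
whenever $F-F'$ is affine.

\section{APN functions with boomerang uniformity one in odd characteristic}
\label{sec:main}

Let $g:\F_q\to\F_q$ be even and PN with $g(0)=0$, let $M$ be linear, and let
$\lambda\in\F_q^*$ satisfy $-\lambda\notin g(\F_q)$. Put
\[
 \cE=\{a\in\F_q^*:2g(a)=-\lambda\},\qquad \cD=\F_q^*\setminus\cE .
\]
By Lemma~\ref{lem:two}, $\#\cE\le2$. Since $q>3$, the set $\cD$ is nonempty.

\subsection{Differential and boomerang uniformity}

\begin{theorem}[Koo--Kwon {\cite[Theorem~3.1]{KK}}]\label{thm:main}
The function $G=G_{\lambda,M}$ of \eqref{eq:G} has $\delta_G=2$ and
\[
 \beta_G=
 \begin{cases}
  1&\text{if $M$ is a permutation},\\
  1&\text{if $p=3$, $n$ is odd, and $\ker M=\{0\}\cup\cE$},\\
  2&\text{in all other cases}.
 \end{cases}
\]
There are exactly $(q-1)/2$ admissible values of $\lambda$. When $M$ is a
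permutation, each of them gives an APN function with boomerang uniformity one.
\end{theorem}

The hypothesis on $\lambda$ says that the even PN function $w=g+\lambda$ has
no zero. Define
\begin{equation}\label{eq:f}
 f(0)=0,\qquad f(x)=w(x)\quad(x\ne0).
\end{equation}
Then $f$ is even, it vanishes only at $0$, and $G=f+M-\lambda$. The set
\[
 T=\{(a,s)\in\F_q^*\times\F_q^*: f(a+s)=f(a)+f(s)\}
\]
is invariant under $(a,s)\mapsto(s,a)$ and $(a,s)\mapsto(-a,-s)$. Moreover,
\begin{equation}\label{eq:nonzero}
 a+s\ne0\qquad\text{for all }(a,s)\in T,
\end{equation}
because $f(0)=0\ne2f(a)$.

\begin{lemma}\label{lem:key}
Let $a\in\F_q^*$.
\begin{enumerate}
\item[(i)] There is exactly one $s$ with $(a,s)\in T$ if $a\in\cD$, and there
is none if $a\in\cE$.
\item[(ii)] If $a\in\cE$, then $C_a(f)$ is empty. If $(a,s)\in T$, then
$C_a(f)$ consists of the four distinct pairs
\[
 (0,s),\qquad(s,0),\qquad(-a,-a-s),\qquad(-a-s,-a).
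\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:nonzero}, $(a,s)\in T$ if and only if $s\notin\{0,-a\}$ and
$D_aw(s)=w(a)$. This equation has exactly one solution, as $w$ is PN. The
solution is not $0$, since $w(0)\ne0$. It is $-a$ exactly when $w(0)=2w(a)$,
that is, when $a\in\cE$.

(ii) Since $f$ is even, the commuting involutions $(x,y)\mapsto(y,x)$ and
$(x,y)\mapsto(-x-a,-y-a)$ preserve $C_a(f)$. Let $(x,y)\in C_a(f)$. One of
$x,\,y,\,x+a,\,y+a$ is zero, for otherwise $(x,y)$ would be a collision of
$D_aw$. So the orbit of $(x,y)$ contains a pair $(0,s)$. But
$(0,s)\in C_a(f)$ says precisely that $(a,s)\in T$. By (i), $C_a(f)$ is empty
for $a\in\cE$ and is the single orbit displayed for $a\in\cD$. The four pairs
are distinct because $a$, $s$ and $a+s$ are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $C_a(G)=C_a(f)$. A value taken three times by $D_aG$ would give six
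collisions, whereas there are at most four. Collisions do occur for $a\in\cD$.
Hence $\delta_G=2$.

The BCT rows indexed by $\cE$ are zero. For $(a,s)\in T$ we have
\[
 G(s)-G(0)=f(s)+M(s),\qquad G(-a-s)-G(-a)=f(s)-M(s).
\]
By \eqref{eq:bct}, $\beta_G(a,b)$ is therefore the number of times that
$b\ne0$ occurs in the four-term list
\begin{equation}\label{eq:list}
 \pm f(s)\pm M(s).
\end{equation}
Recall that $f(s)\ne0$. If $M(s)=0$, then $f(s)$ and $-f(s)$ occur twice each.
If $M(s)\ne0$, then changing one sign alters a term and changing both negates
it, so there are nonzero terms and none of them is repeated. As $T$ is
symmetric, $s$ runs through $\cD$ when $a$ does. Thus
\[
 \beta_G=1\ \text{ if }\ \ker M\subseteq\{0\}\cup\cE,
 \qquad \beta_G=2\ \text{ otherwise}.
\]

The inclusion holds in the first two cases of the theorem. Conversely, suppose
that it holds and that $\ker M\ne\{0\}$. Since $\#\cE\le2$, we get $p=3$,
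$\ker M=\{0\}\cup\cE$ and $\#T=\#\cD=q-3$. In characteristic three,
$f(2a)=f(a)\ne2f(a)$ for $a\ne0$, so $T$ contains no pair $(a,a)$. By
\eqref{eq:nonzero} it contains no pair $(a,-a)$ either. Hence $T$ splits into
four-element sets $\{\pm(a,s),\pm(s,a)\}$. So $4\mid3^n-3$, and $n$ is odd.

Finally, $g$ omits $(q-1)/2$ values by Lemma~\ref{lem:two}, and they are all
nonzero.
\end{proof}

\subsection{Row distributions}

Although the tables were not needed above, their row types follow at once.

\begin{corollary}[cf.\ {\cite[Corollary~3.3]{KK}}]\label{cor:rows}
For $a\in\cE$, the $a$-rows of the DDT and BCT of $G$ have types $1^q$ and
$0^{q-1}$. For $(a,s)\in T$, the $a$-row of the DDT has type $0^21^{q-4}2^2$,
and the $a$-row of the BCT has type
\[
 0^{q-3}2^2\ \text{ if }M(s)=0,\qquad
 0^{q-3}1^2\ \text{ if }M(s)=\pm(g(s)+\lambda),\qquad
 0^{q-5}1^4\ \text{ otherwise}.
\]
\end{corollary}

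\begin{proof}
For $a\in\cE$ there are no collisions. For $a\in\cD$, the four collisions and
$\delta_G=2$ give exactly two DDT entries equal to $2$. The row sums to $q$,
so exactly two entries are $0$. The BCT types are read from \eqref{eq:list}.
\end{proof}

Adding up the rows expresses both spectra in terms of $\#\cE$ and the number
of $s\in\cD$ in each of the three cases. Koo and Kwon also evaluate
$\#\cE=1-\chi(2)$. We neither use nor reprove that evaluation.

\section{CCZ-inequivalence of the one-point modifications}\label{sec:ccz}

We keep the notation of Section~\ref{sec:main}. Since $G-f$ is affine,
$G\sim_{\CCZ}f$. We attach two objects to the graph of $f$.

The first is the sum $\Sigma(F)=\sum_{P\in\cG_F}P=\bigl(0,\sum_xF(x)\bigr)$.
If an affine permutation with linear part $\mathcal L$ carries $\cG_F$ onto
$\cG_{F'}$, then
\begin{equation}\label{eq:sum}
 \Sigma(F')=\mathcal L(\Sigma(F)),
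\end{equation}
because the translation vector is added $q$ times.

The second is the set of \emph{parallelograms}. These are the quadruples
$(P_1,P_2,P_3,P_4)$ of points of the graph with $P_1+P_4=P_2+P_3$ and
$P_1\notin\{P_2,P_3\}$; we allow $P_2=P_3$. An affine permutation between two
graphs induces a bijection between their parallelograms.

\begin{lemma}\label{lem:recover}
Let $f$ be as in \eqref{eq:f}.
\begin{enumerate}
\item[(i)] The origin is a vertex of every parallelogram of $\cG_f$, and no
other point has this property.
\item[(ii)] $\Sigma(f)=(0,-\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first coordinates of a parallelogram are $x,\,y,\,x+a,\,y+a$, with
$a\ne0$ and $(x,y)\in C_a(f)$. One of them is zero by
Lemma~\ref{lem:key}(ii). Now take $(a,s)\in T$. There are parallelograms over
$(0,s,a,a+s)$ and over $(0,-s,-a,-a-s)$. The elements $a$, $s$, $a+s$ are
nonzero, so a second common vertex would force $s=-2a$ or $a=-2s$. By symmetry
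assume $s=-2a$. Then $f(-a)=f(a)+f(-2a)$, which gives $f(2a)=0$. This is
impossible.

(ii) Since $g$ is PN and $\sum_{t\in\F_q}t^2=0$ for $q>3$, we have in $\F_q$
\[
 -2\Bigl(\sum_xg(x)\Bigr)^2=\sum_{x,y}\bigl(g(x)-g(y)\bigr)^2
 =\sum_{a\ne0}\sum_y\bigl(D_ag(y)\bigr)^2=(q-1)\sum_tt^2=0.
\]
Hence $\sum_xf(x)=\sum_xg(x)+(q-1)\lambda=-\lambda$.
\end{proof}

The vanishing of $\sum_xg(x)$ is known. In \cite[Corollary~5.10]{KK} it is
deduced from a bound on the algebraic degree of PN functions.

\subsection{The equivalence criterion}

Let $h$, $\mu$, $N$ satisfy the same hypotheses as $g$, $\lambda$, $M$, and put
$H_{\mu,N}(x)=h(x)+N(x)+\mu(x^{q-1}-1)$.

\begin{theorem}[Koo--Kwon {\cite[Theorem~5.5]{KK}}]\label{thm:ccz}
We have $G_{\lambda,M}\sim_{\CCZ}H_{\mu,N}$ exactly when
$h\circ M_1=M_2\circ g$ and $M_2(\lambda)=\mu$ for some linear permutations
$M_1,M_2$ of $\F_q$.
\end{theorem}

\begin{proof}
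Let $\tilde f$ be built from $h$ and $\mu$ as in \eqref{eq:f}. It suffices to
compare $f$ and $\tilde f$. If $M_1$ and $M_2$ exist, then
$\tilde f\circ M_1=M_2\circ f$, so $f\sim_{\CCZ}\tilde f$.

Conversely, let an affine permutation $\mathcal A$ carry $\cG_f$ onto
$\cG_{\tilde f}$. By Lemma~\ref{lem:recover}(i) it fixes the origin, so it is
linear. By Lemma~\ref{lem:recover}(ii) and \eqref{eq:sum},
$\mathcal A(0,\lambda)=(0,\mu)$. The graph of $g+\lambda$ is $\cG_f$ with the
origin replaced by $(0,\lambda)$, and likewise for $h+\mu$. So $\mathcal A$
carries $\cG_{g+\lambda}$ onto $\cG_{h+\mu}$ and, being linear, $\cG_g$ onto
$\cG_h$.

We finish with the standard argument for PN functions \cite{BH,KP}. The
differences of distinct points of a PN graph are exactly the vectors outside
$\{0\}\times\F_q$. Hence $\mathcal A$ preserves this subspace, and
\[
 \mathcal A(x,y)=\bigl(M_1(x),\,M_2(y)+B(x)\bigr)
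\]
with $M_1,M_2,B$ linear and $M_1,M_2$ invertible. Then $M_2(\lambda)=\mu$ and
$B=h\circ M_1-M_2\circ g$. The right side is even and $B$ is odd, so $B=0$.
\end{proof}

\subsection{Power functions and Ness--Helleseth-type binomials}

\begin{corollary}\label{cor:power}
The function $G_{\lambda,M}$ is not CCZ-equivalent to any $x^r$ with $r\ge1$.
If $q>7$, it is not CCZ-equivalent to any $x^r(1+u\chi(x))$ with $r\ge1$ and
$u\in\F_q$.
\end{corollary}

\begin{proof}
Let $F\sim_{\CCZ}G_{\lambda,M}$. Then $F$ is APN, and $\sum_xF(x)\ne0$ by
\eqref{eq:sum} and Lemma~\ref{lem:recover}(ii). For $k\ge1$, the sum
$\sum_xx^k$ vanishes unless $q-1$ divides $k$.

If $F(x)=x^r$, then $q-1$ divides $r$, so $D_1F$ vanishes at the $q-2\ge3$
points outside $\{0,-1\}$. If $F(x)=x^r+ux^{r+(q-1)/2}$, then $(q-1)/2$
divides $r$, so $F$ takes at most two values on $\F_q^*$. Hence $D_1F$ takes at
most three values on those $q-2$ points, and $q-2\ge7$ when $q>7$. In both
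cases $D_1F$ takes some value three times, a contradiction.
\end{proof}

This corollary can also be deduced from the results on maximal algebraic degree
in \cite[Corollaries~5.9 and~5.10]{KK}, although it is not stated there. It
does not assert that the differential spectra differ, which
\cite[Theorem~3.7]{KK} proves for the families listed in that paper.

\section{Conclusion and further directions}\label{sec:conclusion}

The solutions of $f(a+s)=f(a)+f(s)$ account for the APN property of
$G_{\lambda,M}$, for its boomerang uniformity including the exceptional
ternary case, and for the fact that every CCZ-equivalence within the family
respects the modified point. We have not revisited the explicit spectra
of~\cite{KK}, its examples of inequivalent PN functions, or its results on
modifications at several points.

Two questions suggest themselves. In characteristic three, the symmetries of
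$T$ show that $\cE\ne\varnothing$ forces $n$ to be odd. Can the full evaluation
$\#\cE=1-\chi(2)$ be obtained from $T$ in every characteristic? And do
parallelograms locate the modified points just as quickly for the two-point
construction of~\cite{KKKK}?

\end{document}
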